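\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\CX}{\mathcal{X}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\dt}{\delta}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[The formula for the depth $r$ Bernstein projector]
{A short proof of the formula for the depth $r$ Bernstein projector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezrukavnikov, Kazhdan and Varshavsky expressed the depth $r$ Bernstein
projector of a reductive $p$-adic group as an alternating sum of Moy--Prasad
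idempotents over the Bruhat--Tits building. We give a short proof of their
theorem in full generality. It rests on the Iwahori factorization and on the
fact that a star-shaped complex has Euler characteristic one. The proof also
yields the existence of the projector and an explicit range in which the sum
stabilizes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent Every smooth representation of a reductive $p$-adic group $G$ is the
direct sum of a part of depth $\leq r$ and a part of depth $>r$. The projection
to the first part is an element $\Pi_r$ of the Bernstein center of $G$. The main
theorem of Bezrukavnikov--Kazhdan--Varshavsky \cite[Thm 1.6]{BKV} says that
$\Pi_r$ is the stable value of the sums
\[
E_r^{\Si}=\sum_{\si\in\Si}(-1)^{\dim\si}e_{\si}.
\]
Here $\Si$ runs over the finite convex subcomplexes of a subdivision of the
building, and $e_\si$ is the idempotent of the Moy--Prasad group
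$K_\si=G_{\si,r^+}$. Their results on the Steinberg character and on stability
are applications of this formula. In this paper we deduce the formula from two
observations.

The first is that for a point $x$ of $\Si$ the product $e_\si*e_x$ depends only
on the set $K_\si K_x$, and that this set shrinks as $\si$ moves towards $x$.
So the cells for which $K_\si K_x$ lies in a given set form a star-shaped
subcomplex. Taking Euler characteristics, we get $E_r^\Si*e_x=e_x$.

The second is that a vector which is fixed by a given open subgroup, and is
killed by $e_z$ for all $z$ in a large enough ball, is killed by $e_y$ for all
$y$. To see this, we move $y$ into the ball by truncating its coordinates with
respect to the simple roots. The stabilization of $E_r^\Si$ is then a formal
consequence of the first observation.

\medskip

The identity $E_r^\Si*e_x=e_x$ is due to Meyer--Solleveld
\cite[Thm 2.12]{MS} in the setting of consistent systems of idempotents on the
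undivided building. They prove it by partitioning $\Si$ into intervals of the
face poset on which the terms cancel. The proof in \cite[Sections 4--5]{BKV}
constructs such a partition for each of the smaller groups $G_{x,(r+s)^+}$,
through a study of the simple affine roots of the subdivided chambers.
Barbasch--Ciubotaru--Moy \cite{BCM} and Moy--Savin \cite{MoS} obtain formulas
for finer projectors by summing over growing balls of chambers and comparing
different base chambers. Bhattacharya--Chen \cite{BC} extend the stabilization
to other elements of the center. We do not treat these extensions.

Our argument involves no partition into intervals and no combinatorics of
chambers or faces. It also dispenses with the reduction to simple groups and
with the separate proof that the limit is central. Neither the results of
\cite{MS} nor the Bernstein decomposition is used.

Several ingredients have earlier sources. The inclusion $K_z\subseteq K_yK_x$
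for $z\in[x,y]$, and its use together with geodesic contractions, go back to the
work of Schneider--Stuhler \cite[Prop I.3.1]{SS} on resolutions. For Moy--Prasad
groups they appear in Bestvina--Savin \cite{BS}, and our Lemma \ref{L:incl}
extends the proof of \cite[Lem 3.1]{BS}. A version of Lemma \ref{L:incl} for a
cell and one of its faces is \cite[Lem 4.9]{BKV}. Euler characteristics of
convex subcomplexes are used in \cite[Lem 6.8]{BKV} for the Lie algebra analogue
of the formula, where the Fourier transform is available. Finally, sorting the
simple roots into small and large ones is a familiar device from the asymptotics
of matrix coefficients. What appears to be new is the Euler characteristic
argument on the group itself (Proposition \ref{P:main}) and the deduction of
stabilization from it (Step 2 of \ref{E:proof}).

\section{Statement of results}

\begin{Emp} \label{E:not}
{\bf Notation.}
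(a) Throughout, $\mathbf{G}$ is an arbitrary connected reductive group over an
arbitrary non-archimedean local field $F$, and $G:=\mathbf{G}(F)$. The valuation
of $F$ has value group $\mathbb{Z}$. We write $\CX$ for the reduced
Bruhat--Tits building and $G_{x,t^+}$, where $x\in\CX$ and $t\geq0$, for the
Moy--Prasad subgroups \cite{MP1,MP2}.

(b) For a non-empty compact open subset $C\subseteq G$, let $\dt_C$ be the
restriction to $C$ of a Haar measure of $G$, scaled to have total mass one. It
belongs to the Hecke algebra $\mathcal{H}(G)$. If $C$ is a subgroup, then
$\dt_C$ acts on a smooth representation by averaging over $C$.

(c) We fix an integer $m\geq1$ and a number $r\in\frac1m\mathbb{Z}_{\geq0}$, and
we put
\[
K_x:=G_{x,r^+},\qquad e_x:=\dt_{K_x}\qquad(x\in\CX).
\]
\end{Emp}

\begin{Emp} \label{E:depth}
{\bf Depth.}
We write $R(G)$ for the category of smooth complex representations of $G$. The
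Bernstein center $Z_G$ is the endomorphism ring of its identity functor. An
irreducible $W\in R(G)$ has {\em depth $\leq r$} if $W^{K_x}\neq0$ for some
$x\in\CX$, and {\em depth $>r$} otherwise. A representation lies in
$R(G)_{\leq r}$ (resp.\ $R(G)_{>r}$) if each of its irreducible subquotients has
depth $\leq r$ (resp.\ $>r$).
\end{Emp}

\begin{Emp} \label{E:sums}
{\bf The alternating sums.}
Let $[\CX_m]$ be the set of open cells of the $m$-th subdivision of $\CX$, and
let $\Theta_m$ be the set of its non-empty finite convex subcomplexes, directed
by inclusion (see \ref{E:cells} and Lemma \ref{L:hull}). The group $K_x$ depends
only on the cell $\si$ containing $x$ (see \ref{E:cons}(b)), so we may write
$K_\si$ and $e_\si$. For $\Si\in\Theta_m$ we put
\[
|\Si|:=\bigcup_{\si\in\Si}\si\subseteq\CX,\qquad
E_r^\Si:=\sum_{\si\in\Si}(-1)^{\dim\si}e_\si\in\mathcal{H}(G).
\]
\end{Emp}

Part (b) of the next theorem is \cite[Thm 1.6]{BKV}, and part (c) is an
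effective form of it. Part (a) is due to Bernstein \cite{Be} and Moy--Prasad
\cite{MP1,MP2}. As in \cite[6.2]{BKV}, it comes out of the proof.

\begin{Thm} \label{T:main}
(a) Every $V\in R(G)$ has a unique decomposition $V=V_{\leq r}\oplus V_{>r}$
with $V_{\leq r}\in R(G)_{\leq r}$ and $V_{>r}\in R(G)_{>r}$. The projections to
$V_{\leq r}$ define an element $\Pi_r\in Z_G$.

(b) For each vector $v$ of each $V\in R(G)$ there is $\Si_0\in\Theta_m$ such
that
\begin{equation} \label{Eq:main}
E_r^\Si(v)=\Pi_r(v)
\end{equation}
for all $\Si\in\Theta_m$ containing $\Si_0$.

(c) Let $c$ be the constant of \ref{E:const}. If $v$ is fixed by
$G_{x,(r+s)^+}$, where $x\in\CX$ and $s\geq0$, then \eqref{Eq:main} holds
whenever $|\Si|$ contains the closed ball of radius $cs$ around $x$.
\end{Thm}

Let $E_r$ be the invariant distribution on $G$ such that $\Pi_r(f)=E_r*f$ for
all $f$ in the left regular representation $C_c^\infty(G)$. We recover
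\cite[Cor 1.9(a)]{BKV}.

\begin{Cor} \label{C:dist}
For each $f\in C_c^\infty(G)$ we have $E_r(f)=E_r^\Si(f)$ for all sufficiently
large $\Si\in\Theta_m$.
\end{Cor}

\begin{Emp}
{\bf Plan of the paper.}
Section 2 and paragraph \ref{E:mp} list the facts from Bruhat--Tits theory that
we assume. The rest of Section 3 proves an inclusion between Moy--Prasad groups.
Section 4 contains the Euler characteristic argument, and Section 5 the proof of
the theorem. In the appendix we verify the standard fact, implicit in the
statement of \cite[Thm 1.6]{BKV}, that finite convex subcomplexes exhaust the
building.
\end{Emp}

\section{Bruhat--Tits buildings}

\noindent This section fixes notation and recalls standard facts from
\cite{BT,Ti}.

\begin{Emp} \label{E:bt}
{\bf Apartments and geodesics.}
(a) The building $\CX$ is a polysimplicial complex with a $G$-invariant metric
$d$, and a bounded set meets only finitely many facets. Each maximal split torus
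$\mathbf{S}$ defines an apartment $\CA\subseteq\CX$, which is a subcomplex and a
Euclidean affine space. Any two points $x,y$ lie in a common apartment. The
segment $[x,y]$ in this apartment is the unique geodesic between them, and its
point $tx+(1-t)y$ depends continuously on $(t,y)\in[0,1]\times\CX$.

(b) The relative root system $\Phi=\Phi(\mathbf{G},\mathbf{S})$ may be
non-reduced. Its elements are linear forms on the space of translations of
$\CA$. As the building is reduced, each set of simple roots
$\Delta\subseteq\Phi$ is a basis of the dual space. Given $x,y\in\CA$, one can
choose $\Delta$ so that $y-x$ is {\em dominant}, that is, $\al(y-x)\geq0$ for
all $\al\in\Delta$.

(c) An affine root $\psi$ is an affine function on $\CA$ with vector part
$\al_\psi\in\Phi$. For each $\al\in\Phi$, the affine roots with vector part
$\al$ form a progression $\psi+\frac1{n_\al}\mathbb{Z}$, where $n_\al$ is a
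positive integer. Each affine root $\psi$ has an affine root subgroup
$U_\psi\subseteq G$, whose set of fixed points in $\CA$ is the half-space
$\psi\geq0$.
\end{Emp}

\begin{Emp} \label{E:const}
{\bf The constant $c$.}
Let $c$ be the sum of the lengths of the vectors of the basis dual to $\Delta$.
It is independent of $(\CA,\Delta)$, because $G$ permutes such pairs
transitively. For $x,z\in\CA$ and $s\geq0$, the triangle inequality gives
\begin{equation} \label{Eq:c}
0\leq\al(z-x)\leq s\ \text{ for all }\al\in\Delta
\quad\Longrightarrow\quad d(x,z)\leq cs.
\end{equation}
\end{Emp}

\begin{Emp} \label{E:cells}
{\bf The subdivision.}
(a) Following \cite[2.7]{BKV}, replace each progression
$\psi+\frac1{n_\al}\mathbb{Z}$ by $\psi+\frac1{mn_\al}\mathbb{Z}$. The zero sets
of these functions cut the apartments into relatively open convex polytopes,
which we call {\em cells}. The cells form a $G$-invariant subdivision $[\CX_m]$
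of $\CX$, with finitely many cells in each facet. Since
$r\in\frac1m\mathbb{Z}$, for every affine root $\psi$ of $\CA$ the function
$\psi-r$ has constant sign ($+$, $0$ or $-$) on each cell of $\CA$.

(b) A set of cells $\Si$ is a {\em subcomplex} if it contains, with each $\si$,
all the cells in the closure $\overline\si$. It is {\em convex} if
$[x,y]\subseteq|\Si|$ for all $x,y\in|\Si|$.
\end{Emp}

The proof of the following standard lemma is recalled in the appendix.

\begin{Lem} \label{L:hull}
For every non-empty bounded set $B\subseteq\CX$ there is a smallest
$\Si(B)\in\Theta_m$ with $B\subseteq|\Si(B)|$. In particular, $\Si(B)$ is stable
under every $g\in G$ such that $gB=B$.
\end{Lem}

\section{Moy--Prasad filtrations}

\noindent In this section we recall the Iwahori factorization and derive from it
the one inclusion on which the proof depends.

\begin{Emp} \label{E:mp}
{\bf Standard properties.}
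(a) The groups $G_{x,t^+}$ are compact open subgroups of the parahoric subgroup
of $x$, and $gG_{x,t^+}g^{-1}=G_{gx,t^+}$ for $g\in G$. For fixed $x$ they
decrease with $t$ and form a basis of neighbourhoods of $1$.

(b) Let $\CA$ be the apartment of $\mathbf{S}$, and let $x\in\CA$ and $t\geq0$.
For a non-divisible root $\al$, let $U_{\al,x,t^+}$ be the group generated by
those $U_\psi$ for which $\al_\psi\in\{\al,2\al\}$ and $\psi(x)>t$. Choose any
set of simple roots, and let $\Phi^+_{\nd}$ be the set of positive non-divisible
roots. The {\em Iwahori factorization} states that
\begin{equation} \label{Eq:iw}
G_{x,t^+}=\Big(\prod_{\al\in\Phi^+_{\nd}}U_{\al,x,t^+}\Big)\cdot M_{t^+}\cdot
\Big(\prod_{\al\in\Phi^+_{\nd}}U_{-\al,x,t^+}\Big),
\end{equation}
where the factors within each of the two products may be taken in any order.
Here $M_{t^+}$ is a subgroup of the centralizer of $\mathbf{S}$ which does not
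depend on $x\in\CA$. See \cite[6.4.9 and 6.4.48]{BT} and \cite[Thm 4.2]{MP2}.
\end{Emp}

\begin{Emp} \label{E:cons}
{\bf Remarks.}
(a) Let $z,z'\in\CA$ and $a\geq0$. If $\al(z'-z)\geq a$, then
$\psi(z')\geq\psi(z)+a$ whenever $\al_\psi\in\{\al,2\al\}$. Therefore
\begin{equation} \label{Eq:mono}
\al(z'-z)\geq a\quad\Longrightarrow\quad
U_{\al,z,r^+}\subseteq G_{z',(r+a)^+}.
\end{equation}

(b) If $\si$ is a cell, $y\in\si$ and $x\in\overline\si$, then
$K_x\subseteq K_y$. Indeed, take an apartment containing $\si$. An affine root
with $\psi(x)>r$ exceeds $r$ somewhere on $\si$, hence at $y$ by
\ref{E:cells}(a). Now apply \eqref{Eq:iw}. Thus $K_\si$ is well defined, and
$K_\tau\subseteq K_\si$ for every cell $\tau\subseteq\overline\si$.
\end{Emp}

\begin{Lem} \label{L:incl}
Let $x,y,z$ be points of an apartment, let $\Delta$ be a set of simple roots for
which $y-x$ is dominant, and let $s\geq0$. Assume that
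\begin{equation} \label{Eq:between}
\min\{s,\al(y-x)\}\leq\al(z-x)\leq\al(y-x)
\end{equation}
for all $\al\in\Delta$. Then $K_z\subseteq K_y\cdot G_{x,(r+s)^+}$.
\end{Lem}

\begin{proof}
A positive root is a sum of simple roots, and the function
$a\mapsto\min\{s,a\}$ is subadditive on $\mathbb{R}_{\geq0}$. So
\eqref{Eq:between} holds for all positive roots. For $\al\in\Phi^+_{\nd}$ we now
use \eqref{Eq:mono} three times.
\begin{enumerate}
\item We have $\al(y-z)\geq0$, so $U_{\al,z,r^+}\subseteq K_y$.
\item If $\al(y-x)\leq s$, then $\al(y-z)=0$, so $U_{-\al,z,r^+}\subseteq K_y$.
\item If $\al(y-x)>s$, then $(-\al)(x-z)\geq s$, so
$U_{-\al,z,r^+}\subseteq G_{x,(r+s)^+}$.
\end{enumerate}
Also $M_{r^+}\subseteq K_y$. It remains to write the factorization \eqref{Eq:iw}
of $K_z$ with the factors of type (3) placed last.
\end{proof}

\begin{Cor} \label{C:incl}
Let $x,y\in\CX$.

(a) For every $z\in[x,y]$ we have $K_z\subseteq K_yK_x$.

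(b) For every $s\geq0$ there is $z\in\CX$ such that $d(x,z)\leq cs$ and
$K_z\subseteq K_y\cdot G_{x,(r+s)^+}$.
\end{Cor}

\begin{proof}
Take an apartment $\CA\ni x,y$ and a set of simple roots $\Delta$ for which
$y-x$ is dominant. Every $z\in[x,y]$ satisfies \eqref{Eq:between} with $s=0$,
which gives (a). For (b), define $z\in\CA$ by
$\al(z-x)=\min\{s,\al(y-x)\}$ for $\al\in\Delta$. Then \eqref{Eq:between} holds,
and $d(x,z)\leq cs$ by \eqref{Eq:c}.
\end{proof}

\section{Main technical result}

\begin{Prop} \label{P:main}
For all $\Si\in\Theta_m$ and $x\in|\Si|$ we have
\[
E_r^\Si*e_x=e_x=e_x*E_r^\Si.
\]
\end{Prop}

\begin{proof}
The map $g\mapsto g^{-1}$ reverses convolutions and preserves every $e_y$, so it
is enough to prove the first equality.

The compact group $K_\si\times K_x$ acts transitively on $K_\si K_x$ by left and
right translations. Both $e_\si*e_x$ and $\dt_{K_\si K_x}$ are invariant
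probability measures on this set, so they are equal. Let $\CC$ be the finite
collection of subsets of $G$ of the form $K_\si K_x$ with $\si\in\Si$, ordered
by inclusion. Since $x\in|\Si|$, its least element is $K_x$. Collecting equal
terms, we get
\begin{equation} \label{Eq:collect}
E_r^\Si*e_x=\sum_{C\in\CC}n(C)\,\dt_C,\quad\text{where}\quad
n(C):=\sum_{\si\in\Si,\ K_\si K_x=C}(-1)^{\dim\si}.
\end{equation}

For $C\in\CC$ put $\Si_C:=\{\si\in\Si\mid K_\si K_x\subseteq C\}$. This is a
finite subcomplex by \ref{E:cons}(b), and $x\in|\Si_C|$. Let $y\in|\Si_C|$ and
$z\in[x,y]$. Then $z\in|\Si|$ by convexity, and
$K_zK_x\subseteq K_yK_x\subseteq C$ by Corollary \ref{C:incl}(a). Hence
$z\in|\Si_C|$. So $|\Si_C|$ contracts to $x$ along geodesics, and its Euler
characteristic is one:
\[
\sum_{C'\in\CC,\ C'\subseteq C}n(C')=\sum_{\si\in\Si_C}(-1)^{\dim\si}=1.
\]
For $C=K_x$ this says that $n(K_x)=1$. By induction along the finite ordered set
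$\CC$, it then gives $n(C)=0$ for all $C\neq K_x$. Thus \eqref{Eq:collect} reads
$E_r^\Si*e_x=\dt_{K_x}=e_x$.
\end{proof}

\begin{Emp}
{\bf The $\mathbf{SL}_2$-case.}
Suppose that $\CX$ is a tree and $x$ is a vertex. Let $y\neq x$ be a vertex of
$\Si$, and let $\si$ be the edge leading from $y$ towards $x$. Then
$K_y\subseteq K_\si\subseteq K_yK_x$, so the contributions of $y$ and $\si$ to
\eqref{Eq:collect} cancel. In higher rank, the Euler characteristic gives the
cancellation without our having to decide which cells cancel which.
\end{Emp}

\section{Formula for the projector}

\noindent We now deduce Theorem \ref{T:main} and Corollary \ref{C:dist}.

\begin{Emp} \label{E:proof}
\begin{proof}[Proof of Theorem \ref{T:main}]
For $V\in R(G)$ put
\[
V':=\sum_{y\in\CX}e_y(V),\qquad V'':=\bigcap_{y\in\CX}\Ker(e_y|_V).
\]
These are subrepresentations, because conjugation by $G$ permutes the $e_y$.

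\medskip
{\bf Step 1.} {\em Each $E_r^\Si$ kills $V''$, and each $v\in V'$ satisfies
$E_r^\Si(v)=v$ for some $\Si\in\Theta_m$. In particular, $V'\cap V''=0$.}

The first assertion is clear. If $v=\sum_{i=1}^ke_{y_i}(v_i)$, use Lemma
\ref{L:hull} to choose $\Si$ with $y_1,\dots,y_k\in|\Si|$. Then $E_r^\Si(v)=v$
by Proposition \ref{P:main}.

\medskip
{\bf Step 2.} {\em Let $v\in V$ be fixed by $J:=G_{x,(r+s)^+}$, where $s\geq0$.
Let $B$ be the closed ball of radius $cs$ around $x$, and let $\Si_0:=\Si(B)$.
Then $w:=v-E_r^{\Si_0}(v)$ lies in $V''$.}

The group $J$ fixes $x$, so it preserves $B$ and $\Si_0$. Hence $J$ commutes
with $E_r^{\Si_0}$, and therefore fixes $w$. Moreover, $e_z(w)=0$ for all
$z\in B$, since $e_z*E_r^{\Si_0}=e_z$ by Proposition \ref{P:main}.

Now let $y\in\CX$. By Corollary \ref{C:incl}(b) there is $z\in B$ with
$K_z\subseteq K_yJ$. Writing $k\in K_z$ as $k'j$ with $k'\in K_y$ and $j\in J$,
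we get $e_y(kw)=e_y(k'w)=e_y(w)$. Averaging over $k\in K_z$ gives
\[
e_y(w)=e_y(e_z(w))=0.
\]

\medskip
{\bf Step 3.} {\em Part (a) holds, with $V_{\leq r}=V'$ and $V_{>r}=V''$.}

Step 2 applies to every $v\in V$, with any $x$ and with $s$ large, and
$E_r^{\Si_0}(v)\in V'$. Together with Step 1, this gives $V=V'\oplus V''$.

Every $e_y$ acts by zero on every subquotient of $V''$, so $V''\in R(G)_{>r}$.
If $W$ is an irreducible subquotient of $V'$, then by Step 1 some $E_r^\Si$ acts
on $W$ by a non-zero operator. Hence so does some $e_\si$, and
$W^{K_\si}\neq0$. Thus $V'\in R(G)_{\leq r}$.

A non-zero representation has an irreducible subquotient. So there are no
non-zero morphisms, in either direction, between an object of $R(G)_{\leq r}$
and an object of $R(G)_{>r}$. It follows that the decomposition is unique and is
respected by all morphisms, so that the projections define $\Pi_r\in Z_G$.

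\medskip
{\bf Step 4.} {\em Parts (b) and (c) hold.}

Keep the notation of Step 2. By Steps 2 and 3, $\Pi_r(v)=E_r^{\Si_0}(v)$. Let
$\Si\in\Theta_m$ satisfy $|\Si|\supseteq B$ or, equivalently,
$\Si\supseteq\Si_0$. Then $E_r^\Si*e_\si=e_\si$ for all $\si\in\Si_0$ by
Proposition \ref{P:main}, and $E_r^\Si(w)=0$ by Step 2. Therefore
\[
E_r^\Si(v)=E_r^\Si(E_r^{\Si_0}(v))+E_r^\Si(w)=E_r^{\Si_0}(v)=\Pi_r(v).\qedhere
\]
\end{proof}
\end{Emp}

\begin{Emp}
\begin{proof}[Proof of Corollary \ref{C:dist}]
Put $\check f(g):=f(g^{-1})$, so that $E(f)=(E*\check f)(1)$ for every
distribution $E$. Apply Theorem \ref{T:main}(b) to the vector
$\check f\in C_c^\infty(G)$, and evaluate at $1$.
\end{proof}
\end{Emp}

\appendix

\section{Convex subcomplexes}

\begin{Emp}
\begin{proof}[Proof of Lemma \ref{L:hull}]
An intersection of convex subcomplexes is a convex subcomplex. So it is enough
to find one bounded, closed and convex union of facets containing $B$.

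Fix $x\in\CX$. The set $B$ meets finitely many facets, and each of them is fixed
pointwise by an open subgroup. Hence for large $n$ the set $Y$ of fixed points
of $G_{x,n^+}$ contains $B$. This set is closed, and it is convex because
geodesics are unique. It is a union of facets, because $G_{x,n^+}$ lies in a
parahoric subgroup and so acts by type-preserving automorphisms.

To see that $Y$ is bounded, let $y\in Y$. Take an apartment containing $x$ and
$y$, and a set of simple roots $\Delta$ for which $y-x$ is dominant. For
$\al\in\Delta$ choose an affine root $\psi$ with vector part $-\al$ and
$n<\psi(x)\leq n+1$. Then $U_\psi\subseteq G_{x,n^+}$ fixes $y$, so
$\psi(y)\geq0$ by \ref{E:bt}(c). Thus $\al(y-x)=\psi(x)-\psi(y)\leq n+1$, and
\eqref{Eq:c} gives $d(x,y)\leq c(n+1)$.
\end{proof}
\end{Emp}

\begin{thebibliography}{BCM}

\bibitem[BCM]{BCM}
D.~Barbasch, D.~Ciubotaru and A.~Moy, {\em An Euler--Poincar\'e formula for a
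depth zero Bernstein projector}, arXiv:1610.01310.

\bibitem[Be]{Be}
J.~Bernstein, {\em Le ``centre'' de Bernstein} (edited by P.~Deligne), in:
Representations of reductive groups over a local field, Hermann, Paris, 1984,
1--32.

\bibitem[BS]{BS}
M.~Bestvina and G.~Savin, {\em Bounded contractions for affine buildings},
Proc. Amer. Math. Soc. {\bf 148} (2020), 875--883; arXiv:1708.03707.

\bibitem[BKV]{BKV}
R.~Bezrukavnikov, D.~Kazhdan and Y.~Varshavsky, {\em On the depth $r$ Bernstein
projector}, Selecta Math. (N.S.) {\bf 22} (2016), 2271--2311; arXiv:1504.01353.

\bibitem[BC]{BC}
S.~Bhattacharya and T.-H.~Chen, {\em A description of the depth-$r$ Bernstein
center for rational depths}, arXiv:2510.07845.

\bibitem[BT]{BT}
F.~Bruhat and J.~Tits, {\em Groupes r\'eductifs sur un corps local, I},
Publ. Math. IH\'ES {\bf 41} (1972), 5--251.

\bibitem[MS]{MS}
R.~Meyer and M.~Solleveld, {\em Resolutions for representations of reductive
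$p$-adic groups via their buildings}, J. Reine Angew. Math. {\bf 647} (2010),
115--150; arXiv:0902.4856.

\bibitem[MP1]{MP1}
A.~Moy and G.~Prasad, {\em Unrefined minimal $K$-types for $p$-adic groups},
Invent. Math. {\bf 116} (1994), 393--408.

\bibitem[MP2]{MP2}
A.~Moy and G.~Prasad, {\em Jacquet functors and unrefined minimal $K$-types},
Comment. Math. Helv. {\bf 71} (1996), 98--121.

\bibitem[MoS]{MoS}
A.~Moy and G.~Savin, {\em Euler--Poincar\'e formulae for positive depth
Bernstein projectors}, arXiv:2006.14648.

\bibitem[SS]{SS}
P.~Schneider and U.~Stuhler, {\em Representation theory and sheaves on the
Bruhat--Tits building}, Publ. Math. IH\'ES {\bf 85} (1997), 97--191.

\bibitem[Ti]{Ti}
J.~Tits, {\em Reductive groups over local fields}, in: Automorphic forms,
representations and $L$-functions, Proc. Sympos. Pure Math. {\bf 33}, Part 1,
Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}

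\end{document}
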